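# Polynomial-Time Gibbs Sampling for Bayesian Nonparametric Covariance Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian covariance regression models are fitted by Gibbs sampling. Their posteriors are not log-concave, and it has not been known whether the samplers return a useful answer in reasonable time. We study the predictor-dependent factor model of Fox and Dunson. Let $N$ be the number of coefficients describing one column of the loadings, and let $k$ be the number of latent factors. If $k\ge N+1$, then for every design, every pattern of missing data and every starting point, the Gibbs sampler is statistically accurate after polynomially many sweeps. Under a leverage condition it also converges to the posterior in total variation in polynomial time. The threshold is nearly sharp. With $k=N-1$ the sampler can stay at a wrong answer for exponential time, and with $k\le N-N^a$ sampling the posterior is NP-hard. For the squared exponential prior in $d$ dimensions, $O(\log^d n)$ factors suffice. For a local dictionary and $p$ responses, $O(p)$ factors suffice, and the draws attain the minimax rate over every Hölder class up to a logarithmic factor.

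***Keywords:*** covariance regression; Gaussian process; Gibbs sampler; missing data; mixing time; Poincaré inequality.

## 1 Introduction

The dependence among asset returns, weather measurements or regional infection rates changes with time and place. Covariance regression describes such changes through the function $\Sigma(x)=\mathrm{cov}(y\mid x)$. Many Bayesian models write this function as a quadratic in random loadings (Gelfand et al., 2004; Wilson and Ghahramani, 2011; Hoff and Niu, 2012). Fox and Dunson (2011) take
$$\Sigma(x)=\Theta\xi(x)\xi(x)'\Theta'+\Sigma_0,$$
where $\xi$ is an $L\times k$ array of Gaussian processes and $\Sigma_0$ is diagonal. Their case for the model rests on its conjugate Gibbs updates, which remain available when data are missing. Conjugacy makes one sweep cheap, but it does not bound the number of sweeps, and they report that mixing becomes harder on larger data sets. Contraction theory for related priors (Pati et al., 2014; Lan et al., 2020) concerns the exact posterior and does not address this question.

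There are two obstacles. The factorization of the covariance can create spurious modes. Even without it, the Gaussian likelihood is not log-concave in the covariance, and linear covariance models can have several local maxima (Sturmfels et al., 2020). Zwiernik et al. (2017) show that hill climbing from the least squares estimator succeeds when there are enough identically distributed observations. In covariance regression, however, each covariance matrix may be observed once, and only in part.

Quantitative results for Gibbs samplers cover log-concave targets (Ascolani et al., 2024), hierarchical models with suitable starts (Ascolani and Zanella, 2024), and targets already known to satisfy a Poincaré inequality (Goyal et al., 2025). For nonlinear nonparametric models, Nickl and Wang (2024) obtain polynomial-time sampling from an initializer near the truth, and Wang (2026) constructs initializers for some inverse problems. Bandeira et al. (2023) show that a cold start can take exponential time even for a unimodal posterior. Overparameterization is known to help in low-rank optimization (Burer and Monteiro, 2005). It also helps in sampling neural network posteriors, at sizes growing polynomially with the sample size (McDonald and Barron, 2024; Tiwary et al., 2026). We know of no cold-start guarantee for covariance regression.

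In this paper we prove such a guarantee and locate the number of factors it requires. The threshold depends on the size of the dictionary and not on the sample size. Above it, the prior on the Gram matrix of the loadings is a log-concave Wishart law. The posterior is still not log-concave. We show instead that, outside a region of statistically optimal size, its density decays along every ray leaving the truth, and we transfer this property to the Gibbs sampler. Below the threshold we prove lower bounds, both for this sampler and for arbitrary algorithms.

Several tools are borrowed. We use the Lyapunov method of Bakry et al. (2008) and the super-Poincaré inequalities of Wang (2000). Radial monotonicity was used for posterior contraction by Mou et al. (2024), and Zhang et al. (2017) showed that a chain can reach a good region without mixing. Our treatment of coordinate updates follows the small-cube argument of Laddha and Vempala (2023), the test functions of Goyal et al. (2025), and the scan comparison of Gaitonde and Mossel (2024).

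Section 2 describes the model and the geometry of its posterior. Section 3 contains the main theorem and the lower bounds. Section 4 applies the theorem to two nonparametric priors, and Section 5 states what remains open. All proofs are in the Appendix.

## 2 Covariance Regression Priors

### 2.1 Notation and Motivation

For $i=1,\dots,n$ we observe the coordinates $O_i\subset\{1,\dots,p\}$ of a response vector. The predictors and the sets $O_i$ are treated as fixed. The observed vectors $y_i\sim\mathcal N(0,\Sigma_i^*)$ are independent. We stack them into $y\in\mathbb R^P$, $P\le np$, with block diagonal covariance $\Sigma^*$. The norm $\|\cdot\|$ is Euclidean or Frobenius, and $\|\cdot\|_{op}$ is the operator norm.

### 2.2 Latent Factor Model and Prior Specification

The fitted model is
$$y_i=\sum_{a=1}^J A_{ia}\Xi_a\eta_{ia}+\epsilon_i,\qquad \eta_{ia}\sim\mathcal N_k(0,I),\qquad \epsilon_{ij}\sim\mathcal N(0,v_j). \tag{1}$$
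The $|O_i|\times N$ matrices $A_{ia}$ are known and arbitrary. The $N\times k$ matrices $\Xi_a$ have independent standard normal entries. The noise variances $v_j$ are independent and uniform on $[1,\bar v]$, where the floor 1 fixes the units. If $\bar v=1$ they are known and are dropped from the parameter.

To recover the Fox–Dunson model, take $J=1$ and write the Gaussian process kernel at the design points as $\phi(x)'\phi(x')$. Then set $A_{i1}=\Theta_{O_i}\otimes\phi(x_i)'$, where $\Theta_{O_i}$ holds the observed rows of $\Theta$. Other choices of $A_{ia}$ give centered random-coefficient models and the multivariate normal model with missing entries.

Put $W_a=\Xi_a\Xi_a'$, $\operatorname{tr}W=\sum_a\operatorname{tr}W_a$ and $\theta=(W_1,\dots,W_J,v)$. Integrating out the factors gives the block diagonal covariance $\Sigma(\theta)$ with blocks
$$\Sigma_i(\theta)=\sum_a A_{ia}W_aA_{ia}'+\operatorname{diag}(v_j:j\in O_i). \tag{2}$$
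We write $\Pi$ for the prior and $\pi$ for the posterior. Error is measured by
$$\mathrm{KL}(\theta)=\sum_i D_{KL}\{\mathcal N(0,\Sigma_i^*)\,\|\,\mathcal N(0,\Sigma_i(\theta))\}.$$

### 2.3 Theoretical Properties

The truth need not belong to the model. We compare it with a reference parameter.

**Assumption 2.1.** For some $K\ge\max(2,\bar v)$ we have $I\preceq\Sigma^*\preceq KI$. There is a parameter $\theta^\circ$, with $W_a^\circ\succeq0$ and $v^\circ\in[1,\bar v]^p$, such that $\Sigma^\circ=\Sigma(\theta^\circ)\preceq KI$.

This assumption is in force throughout. Define $b=\|\Sigma^*-\Sigma^\circ\|$ and
$$R=JkN+p+\operatorname{tr}W^\circ+b^2,\qquad Q=3+n+p+J+N+k+\operatorname{tr}W^\circ+\max_{i,a}\|A_{ia}\|. \tag{3}$$
Thus $R$ adds the number of parameters, the prior cost of $\theta^\circ$ and the approximation error, while $Q$ measures the size of the problem. Positive constants $c,C$ depend only on $K$ and may change between occurrences. The expression $\mathrm{poly}(s)$ stands for $Cs^{C'}$ with $C'$ universal.

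Let $\mathcal H$ be the linear span of the matrices $\Sigma(\theta)-\Sigma^\circ$. The next assumption says that no direction of the model is determined by a few observations. It is needed only for convergence in total variation.

**Assumption 2.2.** We have $\|\Sigma^*-\Sigma^\circ\|_{op}\le1/8$, and $\|H\|_{op}^2\le\mu\|H\|^2$ for all $H\in\mathcal H$. Here $\mu R\log Q\le c_0$ for a sufficiently small constant $c_0=c_0(K)$.

Write
$$\mathcal L(\Sigma)=\tfrac12(\log\det\Sigma+y'\Sigma^{-1}y),\qquad E(\Sigma)=I-\Sigma^{-1/2}\Sigma^\circ\Sigma^{-1/2},$$
and $\Delta(\Sigma)=D_{KL}\{\mathcal N(0,\Sigma^\circ)\|\mathcal N(0,\Sigma)\}$.

**Lemma 2.1.** *Let $\Gamma\ge K+1$, $m\ge\max(1,\dim\mathcal H)$ and $s\ge m\log(P\Gamma)$. Put $\mathcal C=\{\Sigma\in\Sigma^\circ+\mathcal H: I\preceq\Sigma\preceq\Gamma I\}$. With probability at least $1-e^{-s}$, we have $\|y\|^2\le C(P+s)$ and, for all $\Sigma\in\mathcal C$,*
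$$\langle\nabla\mathcal L(\Sigma),\Sigma-\Sigma^\circ\rangle\ge\tfrac14\|E(\Sigma)\|^2-C(s+b^2), \tag{4}$$
$$|\mathcal L(\Sigma)-\mathcal L(\Sigma^\circ)-\Delta(\Sigma)|\le\tfrac12\Delta(\Sigma)+C(s+b^2). \tag{5}$$
*Suppose also that the two norm bounds of Assumption 2.2 hold with $\mu s\le c$. Then the event can be chosen so that $\mathcal L$ is convex on $\{\Sigma\in\mathcal C:\|\Sigma-\Sigma^\circ\|_{op}\le1/8\}$.*

Inequality (4) replaces log-concavity. Wherever the error is large, moving toward $\Sigma^\circ$ increases the likelihood. When $k\ge N+1$ this straight path is available within the model, and the prior obstructs it only by an amount of order $R$.

**Theorem 2.1.** *Let $k\ge N+1$. With probability at least $1-Q^{-R}$ over $y$, the following hold.*

*(i) For all $\lambda>0$, $\pi(\mathrm{KL}>\lambda)\le\exp(CR\log Q-c\lambda)$.*

*(ii) With $B=\exp(CR\log^2Q)$, every bounded Lipschitz function $u$ of $\theta$ satisfies*
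$$\int u^2d\pi\le\mathrm{poly}(Q)\int\|\nabla u\|^2d\pi+B\Big(\int|u|\,d\pi\Big)^2. \tag{6}$$

*(iii) Under Assumption 2.2, $\mathrm{Var}_\pi(u)\le\mathrm{poly}(Q)\int\|\nabla u\|^2d\pi$. In particular, (6) holds with $B=1$.*

Part (ii) says that no set of very small posterior probability can act as a trap. By part (i), the inaccurate parameters form such a set.

## 3 Posterior Computation

### 3.1 Gibbs Sampling from an Arbitrary Start

The state of the sampler is $z=(\Xi,\eta,v)$. One sweep consists of the following draws from full conditionals.

**Step 1.** Update the coefficients $\Xi$ in blocks, each from its Gaussian conditional. Fox and Dunson use one block for each dictionary function.

**Step 2.** Update the latent factors of each observation from their Gaussian conditional.

**Step 3.** Update each $v_j$ from its conditional on $[1,\bar v]$.

More generally, we allow any fixed order and any partition into blocks, provided each block lies within $\Xi$, within $\eta$ or within $v$. Let $z_t$ be the state after $t$ sweeps and $\theta_t$ the corresponding parameter.

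**Theorem 3.1.** *Let $k\ge N+1$. With probability at least $1-Q^{-R}$ over $y$, the following hold for every starting point $z_0$, every $\varepsilon\in(0,1)$ and every*
$$t\ge\mathrm{poly}\{Q+\|z_0\|+\log(1/\varepsilon)\}.$$

*(a) For every design and every pattern of missing data,*
$$\Pr\{\mathrm{KL}(\theta_t)>CR\log^2Q\}\le\varepsilon+Q^{-R}.$$

*(b) Under Assumption 2.2, the law of $z_t$ is within $\varepsilon$ of the posterior in total variation.*

Part (a) allows irregular predictors, entire missing blocks and unidentified parameters. Its bound exceeds the contraction bound for the exact posterior in Theorem 2.1(i) by one logarithm.

### 3.2 Hyperparameter Sampling

The complete Fox–Dunson sampler also updates $\Theta$ and its shrinkage parameters. The accuracy guarantee survives these steps if $\Theta$ is kept at full row rank.

**Proposition 3.1.** *Fix $p\le L$ and let $A_{ia}=\Theta_{O_i}\otimes\phi_a(x_i)'$. Let $\vartheta$ collect $\Theta$ and finitely many further hyperparameters that do not enter the likelihood. Suppose $\vartheta$ ranges over a fixed compact box on which $\Theta$ has rank $p$. Give $(\vartheta,v)$ any fixed positive Lipschitz prior density, and add Gibbs updates for blocks of $\vartheta$ to the sweep. If Assumption 2.1 holds at one point of the box, then Theorem 3.1(a) holds, with constants that also depend on $p$, the box and the prior. If $\Theta$ is fixed, both parts of Theorem 3.1 hold for such priors on $v$, for any $L$.*

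This covers the inverse gamma prior on $v$ and the shrinkage prior of Bhattacharya and Dunson (2011) on $\Theta$, once they are truncated to the box.

### 3.3 Computation with Fewer Factors

It is natural to fit only as many factors as the truth requires. The next two results show that this can fail. Both take $p=J=\bar v=1$ and $K=2$.

**Theorem 3.2.** *Fix $k\ge1$ and let $N=k+1$. There are designs $A_{i1}=(x_i',1)$, $x_i\in\mathbb R^k$, that satisfy Assumptions 2.1 and 2.2 with $b=0$ and $\operatorname{rank}W^\circ=1$, and a constant $c>0$ depending on $k$, with the following property. With probability tending to one, $\pi(\mathrm{KL}\ge cn)\to0$. Yet for each choice of blocks there is a start with $\|z_0\|\le n$ from which*
$$\Pr\{\mathrm{KL}(\theta_t)\ge cn\text{ for all }t\le e^{cn}\}\ge1-e^{-cn}.$$

On the same data, adding two factors gives polynomial mixing by Theorem 3.1. Further below the threshold, changing the algorithm does not help.

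**Theorem 3.3.** *Fix $a\in(0,1)$ and a polynomial-time computable function with $1\le k(N)\le N-N^a$ for large $N$. Consider designs satisfying Assumptions 2.1 and 2.2 with $b=0$ and $\operatorname{rank}W^\circ\le k=k(N)$. Suppose a randomized polynomial-time algorithm samples the signs of the entries of $W$ within total variation $1/4$ of their posterior law, for every such design and with probability at least $3/4$ over $y$. Then $\mathrm{NP}=\mathrm{RP}$.*

## 4 Applications

Let $x_i\in[0,1]^d$, and let $\Sigma_i^*$ be the observed submatrix of $\Sigma^*(x_i)$. In this section $p$, $L$ and $d$ are fixed and $n$ is large. Constants may depend on all fixed features of the prior, the truth and the design. We call the design *regular* if the pairs $(x_i,O_i)$ are independent and identically distributed, the density of $x_i$ is bounded below, and $\Pr(j,l\in O_i\mid x_i)$ is bounded below for all $j,l$.

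### 4.1 Squared Exponential Dictionaries

Give the entries of $\xi$ the Gaussian process prior of Fox and Dunson, with kernel $\exp(-\kappa\|x-x'\|^2)$ and no truncation of the kernel. Let $\Theta$ be fixed or sampled as in Proposition 3.1. Suppose that
$$\Sigma^*(x)=\Theta_0\xi^*(x)\xi^*(x)'\Theta_0'+\operatorname{diag}(v^*),$$
where $\Theta_0$ is an admissible value of $\Theta$, $v^*\in[1,\bar v]^p$, and the finitely many entries of $\xi^*$ lie in the reproducing kernel Hilbert space.

**Corollary 4.1.** *Let $C\log^dn\le k\le\sqrt n$. Start the sampler from the prior and run it for $T=\lceil n^{C}\rceil$ sweeps. For every design and every pattern of missing data, with probability $1-O(1/n)$,*
$$n^{-1}\mathrm{KL}(\theta_T)\le Ck(\log n)^{d+2}/n.$$
*If the design is regular and $\Theta$ is fixed, then with probability $1-O(1/n)$ over the data, the law of the final state is within $O(1/n)$ of the posterior in total variation.*

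### 4.2 Local Dictionaries

A local dictionary removes the growth of $k$ with $n$. Fix $\beta>0$ and take a grid with spacing $h\asymp n^{-1/(2\beta+d)}$, where $1/h$ is an integer. Let $g_a$ be the tensor-product hat function at the node $t_a$, so that $\sum_ag_a=1$. Set
$$\phi_a(x)=g_a(x)^{1/2}\big((x-t_a)^\alpha\big)_{|\alpha|\le\lceil\beta\rceil-1},\qquad A_{ia}=(I_p)_{O_i}\otimes\phi_a(x_i)',\qquad k=N+1.$$
At most $2^d$ of the $\phi_a$ are nonzero at any point. Each observation therefore uses at most $2^dk=O(p)$ factors.

**Corollary 4.2.** *Let the entries of $\Sigma^*(\cdot)$ lie in a $\beta$-Hölder ball, with $\Sigma^*(x)\succeq2I$. Start anywhere with $\|z_0\|\le n^2$ and let $t\ge n^C$. For every design and every pattern of missing data, with probability $1-O(1/n)$,*
$$n^{-1}\mathrm{KL}(\theta_t)\le Cn^{-2\beta/(2\beta+d)}\log^2n.$$
*If the design is regular and $\beta>d/2$, then with probability $1-O(1/n)$ over the data, the law of $z_t$ is within $1/n$ of the posterior in total variation.*

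The rate $n^{-2\beta/(2\beta+d)}$ is already the minimax rate for a scalar variance function with known mean (see Cai et al., 2009).

## 5 Discussion

The number of factors is usually chosen on statistical grounds, and kept small. Our results show that it also decides whether the model can be fitted. Adding factors up to the threshold removes every trap at an inaccurate answer, and in the two applications it costs only logarithmic factors in accuracy.

The results have limits. The polynomial exponents are large and we have not optimized them. We assume a zero mean and a floor on the noise variances, and the constants depend on $K$. Convergence in total variation is proved for fixed $\Theta$, and accuracy with random $\Theta$ requires full row rank. An unknown $\Theta$ with $L<p$, which matters when $p\gg n$, is therefore not covered. The case $k=N$ is open. Finally, the lower bounds use linear dictionaries, so a particular kernel may need fewer factors than the general threshold.

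## Appendix A: Proofs of Theorems and Lemmas

We use four standard facts.

- For standard Gaussian $g$ and symmetric $M$, with probability at least $1-2e^{-r}$,
$$|g'Mg-\operatorname{tr}M|\le2\|M\|\sqrt r+2\|M\|_{op}r \tag{7}$$
(Boucheron et al., 2013, Example 2.12).
- A log-concave probability measure on a convex set of diameter $\delta$ has Poincaré constant at most $C\delta^2$ (Kannan et al., 1995).
- Standard Gaussian measure and Haar measure on $SO(k)$, $k\ge2$, have Poincaré constants bounded by a universal constant (see Meckes, 2019).
- If independent $m\times m$ matrices satisfy $0\preceq X_i\preceq SI$ and $\sum\mathbb EX_i\succeq\lambda I$, then $\sum X_i\succeq\lambda I/2$ with probability at least $1-me^{-\lambda/(8S)}$ (Tropp, 2012).

### Proof of Lemma 2.1

Let $\psi(\lambda)=\lambda-1-\log\lambda$. For $I\preceq\Sigma\preceq\Gamma I$, the eigenvalues $\lambda_j$ of $\Sigma^{-1}\Sigma^\circ$ lie in $[1/\Gamma,K]$. Since $\|E\|^2=\sum(1-\lambda_j)^2$ and $2\Delta=\sum\psi(\lambda_j)$,
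$$c\|E\|^2\le\Delta\le C\|E\|^2\log\Gamma. \tag{8}$$

The bound on $\|y\|^2$ follows from (7). When it holds, $\mathcal L$, $\Delta$, $\|E\|^2$ and the left side of (4) are $C(P+s)$-Lipschitz on $\{\Sigma\succeq I\}$. The same is true of the second derivative $\mathcal L''(\Sigma;H)$ as a function of $(\Sigma,H)$ with $\|H\|\le1$. It therefore suffices to prove the bounds on nets of mesh $c/(P+s)$. Since $\dim\mathcal H\le P^2$ and $s\ge m\log(P\Gamma)$, these nets have at most $e^{Cs}$ points. We apply (7) with $r=Cs$ at each point.

For (4), let $u=\Sigma^{-1/2}y$, with covariance $T=\Sigma^{-1/2}\Sigma^*\Sigma^{-1/2}\preceq KI$. Then
$$2\langle\nabla\mathcal L(\Sigma),\Sigma-\Sigma^\circ\rangle=\operatorname{tr}E-u'Eu.$$
Because $\|I-T-E\|\le b$, the mean $\operatorname{tr}\{E(I-T)\}$ is at least $\|E\|^2-b\|E\|$. Because $\|E\|_{op}\le K$, the deviation from the mean is at most $C(\|E\|\sqrt s+s)$. This gives (4).

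For (5), put $F=\Sigma^{\circ1/2}\Sigma^{-1}\Sigma^{\circ1/2}-I$, which has the same eigenvalues as $-E$. Let $w=\Sigma^{\circ-1/2}y$. Then
$$\mathcal L(\Sigma)-\mathcal L(\Sigma^\circ)-\Delta=\tfrac12(w'Fw-\operatorname{tr}F).$$
The covariance of $w$ is at most $KI$ and is within $b$ of $I$ in Frobenius norm. The right side therefore has mean at most $b\|E\|/2$ in absolute value, and deviation at most $C(\|E\|\sqrt s+s)$. Now (8) gives (5). Taking expectations in the same identity also gives, for all $\theta$,
$$\mathrm{KL}(\theta)\le C\{\Delta(\Sigma(\theta))+b^2\}. \tag{9}$$

For convexity, let $\|\Sigma-\Sigma^\circ\|_{op}\le1/8$ and $H\in\mathcal H$ with $\|H\|=1$. Put $\tilde H=\Sigma^{-1/2}H\Sigma^{-1/2}$. Then
$$\mathcal L''(\Sigma;H)=u'\tilde H^2u-\tfrac12\operatorname{tr}\tilde H^2.$$
Here $\|\Sigma-\Sigma^*\|_{op}\le1/4$, so $T\succeq\frac34I$. The mean is thus at least $\|\tilde H\|^2/4\ge1/\{4(K+1)^2\}$. Since $\|\tilde H^2\|\le\sqrt\mu$ and $\|\tilde H^2\|_{op}\le\mu$, the deviation is at most $C(\sqrt{\mu s}+\mu s)$. This is less than half the mean when $\mu s$ is small. ∎

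### Proof of Theorem 2.1

The parameter ranges over the convex set $\Omega=\{W_a\succ0,\ v\in(1,\bar v)^p\}$, of dimension $D\le R$. The posterior density is proportional to $e^{-V}$, where $V=\mathcal L+U$ and
$$U=\tfrac12\sum_a\{\operatorname{tr}W_a-(k-N-1)\log\det W_a\}.$$
The function $U$ is convex because $k\ge N+1$. Write $\mathcal L^\circ=\mathcal L(\Sigma^\circ)$.

*Global bounds.* Note that $R\le\mathrm{poly}(Q)$. Choose $\Lambda=\mathrm{poly}(Q)$ sufficiently large, and apply Lemma 2.1 with $\Gamma=K+Q^2\Lambda$ and $s=CR\log Q$. We claim that for all $\theta\in\Omega$,
$$\langle\nabla\mathcal L,\theta-\theta^\circ\rangle+\tfrac14\operatorname{tr}W\ge\tfrac14\|E\|^2-CR\log Q, \tag{10}$$
$$\mathcal L-\mathcal L^\circ+\tfrac14\operatorname{tr}W\ge\tfrac12\Delta-CR\log Q. \tag{11}$$
For $\operatorname{tr}W\le\Lambda$ these follow from (4) and (5). For $\operatorname{tr}W>\Lambda$, the term $\operatorname{tr}W/4$ dominates, because
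$$\langle\nabla\mathcal L,\theta-\theta^\circ\rangle\ge-KP-\|y\|^2,\qquad \|E\|^2\le K^2P,\qquad \mathcal L-\tfrac12\Delta\ge-KP,\qquad \mathcal L^\circ\le KP+\|y\|^2.$$

Since $\operatorname{tr}(W_a^{-1}W_a^\circ)\ge0$, we have $\langle\nabla U,\theta-\theta^\circ\rangle\ge\frac12\operatorname{tr}W-R$. Hence
$$G(\theta):=\langle\nabla V,\theta-\theta^\circ\rangle-D\ge\tfrac14(\|E\|^2+\operatorname{tr}W)-\rho/8,\qquad\rho=C_1R\log Q,$$
for a large constant $C_1$. We may assume $2R\le\rho\le\Lambda$. Define
$$\mathcal G=\{\|E\|^2+\operatorname{tr}W\le\rho\},\qquad r=\|\theta-\theta^\circ\|.$$
We have $r\le\operatorname{tr}W+C\rho$. Therefore $G/(1+r)\ge c$ outside $\mathcal G$, and $G/(1+r)\ge-\rho$ on $\mathcal G$.

*Integration along rays.* Let $f\ge0$ be bounded and Lipschitz. On each ray from $\theta^\circ$ into $\Omega$, the function $fr^De^{-V}/(1+r)$ is nonnegative and vanishes at $r=0$. Its derivative in $r$ is at most
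$$\{\|\nabla f\|-fG/(1+r)\}\,r^{D-1}e^{-V}.$$
Integrating in polar coordinates gives $\int fG/(1+r)\,d\pi\le\int\|\nabla f\|d\pi$. The limit at the end of the ray is justified because $G/(1+r)$ is bounded below. Taking $f=u^2$ and using Cauchy–Schwarz yields
$$\int u^2d\pi\le C\int\|\nabla u\|^2d\pi+C\rho\int_{\mathcal G}u^2d\pi. \tag{12}$$

*Small cells.* Let $\mathcal K=\{\theta\in\Omega:\operatorname{tr}W\le\rho\}$. This set is convex, contains $\mathcal G$, and has diameter at most $C\rho$. Markov's inequality gives $\Pi(\mathcal K)\ge1/2$. The function $\mathcal L$ is $\mathrm{poly}(Q)$-Lipschitz in $\theta$, so we can choose $\delta=1/\mathrm{poly}(Q)\le1$ such that it varies by at most 1 over distance $2\delta$.

Partition $\mathcal K$ into the Voronoi cells of a maximal $\delta$-separated subset. Each cell is convex and has diameter at most $2\delta$. The cell with center $\bar\theta$ contains $(1-\gamma)\bar\theta+\gamma\mathcal K$, where $\gamma=\delta/(2\operatorname{diam}\mathcal K)$. Since $\det\{(1-\gamma)\bar W_a+\gamma W_a\}\ge\gamma^N\det W_a$, a change of variables shows that every cell has prior mass at least
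$$\gamma^{D+JN(k-N-1)/2}e^{-\rho/2}\,\Pi(\mathcal K)\ge e^{-CR\log Q}. \tag{13}$$

*Part (i).* Let $Z=\int e^{-(\mathcal L-\mathcal L^\circ)}d\Pi$. Some cell has $\theta^\circ$ in its closure, so (13) gives $Z\ge e^{-CR\log Q}$. By (11) and $\int e^{\operatorname{tr}W/4}d\Pi=2^{JNk/2}$,
$$\int_{\{\Delta\ge\lambda\}}e^{-(\mathcal L-\mathcal L^\circ)}d\Pi\le e^{CR\log Q-\lambda/2}\qquad(\lambda\ge0).$$
Together with (9) this proves (i). Taking $\lambda=0$ also gives $Z\le e^{CR\log Q}$.

*Part (ii).* On a cell $\mathcal V$ that meets $\mathcal G$, (5) and (8) give $\mathcal L-\mathcal L^\circ\le CR\log^2Q$. Hence $\pi(\mathcal V)\ge e^{-CR\log^2Q}$. On $\mathcal V$ the posterior is within a constant factor of a log-concave measure, so
$$\int_{\mathcal V}u^2d\pi\le C\int_{\mathcal V}\|\nabla u\|^2d\pi+\frac1{\pi(\mathcal V)}\Big(\int_{\mathcal V}|u|\,d\pi\Big)^2.$$
Sum over these cells and substitute in (12).

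*Part (iii).* We first show that $\mathcal G$ is contained in the convex set
$$\mathcal K_0=\{\theta\in\mathcal K:\|\Sigma(\theta)-\Sigma^\circ\|_{op}\le1/8\}.$$
Suppose $H=\Sigma(\theta)-\Sigma^\circ$ has $\|H\|_{op}>1/8$, and choose $\tau\in(0,1)$ with $\|\tau H\|_{op}=1/8$. The eigenvalues of $E(\Sigma^\circ+\tau H)$ are $\tau\lambda/(1+\tau\lambda)$, where $\lambda>-1$ runs over the eigenvalues of $\Sigma^{\circ-1}H$. Their absolute values increase with $\tau$. Thus
$$\|E(\Sigma(\theta))\|^2\ge\frac{\|\tau H\|^2}{(K+1)^2}\ge\frac1{64(K+1)^2\mu}>\rho$$
when $c_0$ is small, and so $\theta\notin\mathcal G$.

By Lemma 2.1, $V$ is convex on $\mathcal K_0$. The restriction of $\pi$ to $\mathcal K_0$ therefore has Poincaré constant at most $C\rho^2$. Apply (12) to $u$ minus its mean on $\mathcal K_0$. ∎

### Proof of Theorem 3.1

We work on the event of Theorem 2.1, which includes $\|y\|^2\le\mathrm{poly}(Q)$. We use (6) with the general $B\ge1$ for part (a), and with $B=1$ for part (b).

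Now let $\Pi$ and $\pi$ denote the prior and posterior of $z$, whose dimension is $D_z\le\mathrm{poly}(Q)$. We have $d\pi/d\Pi=e^{-\Phi}/Z_1$, where
$$\Phi(z)=\frac12\sum_i\sum_{j\in O_i}\Big[\log v_j+v_j^{-1}\Big\{y_{ij}-\sum_a(A_{ia}\Xi_a\eta_{ia})_j\Big\}^2\Big]\ge0.$$
Jensen's inequality gives $e^{-\mathrm{poly}(Q)}\le Z_1\le1$. Gaussian tails then give
$$\pi\{\|z\|>\mathrm{poly}(Q+r)\}\le e^{-r}\qquad(r\ge1). \tag{14}$$
On a ball of radius $\varrho$, both $\Phi$ and the log density of $\pi$ are $\mathrm{poly}(Q+\varrho)$-Lipschitz.

Let $P_j$ be conditional expectation under $\pi$ given all coordinates except the $j$th. Let $z^{(j)}$ be $z\sim\pi$ with that coordinate resampled. Define
$$\mathcal E(f)=\sum_j\|f-P_jf\|_\pi^2=\tfrac12\sum_j\mathbb E\{f(z)-f(z^{(j)})\}^2.$$
In Steps 1–4, $r\ge1$ is fixed and poly means $\mathrm{poly}(Q+r)$.

*Step 1: a product representation.* Let $\omega=(\theta,U_1,\dots,U_J,\zeta)$ have independent components. Here $\theta$ follows its posterior, the $U_a$ are Haar distributed on $SO(k)$, and $\zeta$ is standard Gaussian. Put
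$$\Xi_a=[W_a^{1/2}\ \ 0]\,U_a,\qquad\eta=\bar\eta(\Xi,v)+M(\Xi,v)^{-1/2}\zeta,$$
where $\bar\eta$ and $M\succeq I$ are the conditional mean and precision of $\eta$. The posterior of $\Xi_a$ is invariant under right multiplication by orthogonal matrices, and $k>N$. The resulting state $z=F(\omega)$ therefore has law $\pi$.

There is a set $\mathcal B=\{\operatorname{tr}W+\|\zeta\|^2\le\mathrm{poly}\}$ of probability at least $1-e^{-r}$. For $\omega,\omega'\in\mathcal B$ at distance at most 1,
$$\|F(\omega)-F(\omega')\|\le\mathrm{poly}\cdot\operatorname{dist}(\omega,\omega')^{1/2}. \tag{15}$$
This follows from $\|W^{1/2}-W'^{1/2}\|_{op}\le\|W-W'\|_{op}^{1/2}$, since the remaining maps are poly-Lipschitz there.

The law of $\omega$ satisfies (6) with the same $B$. To see this, apply the Poincaré inequality in $(U,\zeta)$ for fixed $\theta$, and then apply (6) to $\mathbb E(u\mid\theta)$.

*Step 2: smoothing a set.* Let $S$ be a measurable set of states. Cut the state space, a product of intervals, by a grid of side $\delta=1/\mathrm{poly}$. Choose $\delta$ so that the log density varies by at most 1 on each cell meeting the ball in (14).

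Each cell is a box, so the Efron–Stein inequality holds for its uniform law. On the cells just described, it holds for the conditional law under $\pi$ with an extra factor $e$. Summing over cells gives
$$\|1_S-\pi(S\mid\text{cell})\|_\pi^2\le e\,\mathcal E(1_S)+e^{-r}=:\alpha.$$
Let $g(z)$ be the average of $\pi(S\mid\text{cell of }z)$ over a uniformly random shift of the grid. Jensen's inequality gives $\|1_S-g\|_\pi^2\le\alpha$. Two states fall in different cells with probability at most $\|z-z'\|_1/\delta$, so $g$ is poly-Lipschitz.

*Step 3: expansion of small sets.* Define
$$Y_1=\mathcal B\cap F^{-1}(S\cap\{g\ge2/3\}),\qquad Y_0=\mathcal B\cap F^{-1}(S^c\cap\{g\le1/3\}).$$
Their union misses probability at most $9\alpha+e^{-r}\le10\alpha$. By (15), they are at distance at least $\gamma=1/\mathrm{poly}$.

Let $u=\min\{1,\operatorname{dist}(\cdot,Y_0)/\gamma\}$. This function equals 0 on $Y_0$ and 1 on $Y_1$, and its gradient vanishes almost everywhere on both sets. Inequality (6) gives
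$$\pi(S)-10\alpha\le\mathrm{poly}\cdot\alpha+B\{\pi(S)+10\alpha\}^2.$$
Suppose $\pi(S)\le1/(2B)$. Either $\pi(S)\le100\alpha$, or the last term is at most $0.61\pi(S)$. In both cases
$$\pi(S)\le\mathrm{poly}\cdot\{\mathcal E(1_S)+e^{-r}\}. \tag{16}$$

Now let $f\ge0$ be bounded with $\pi(f>0)\le1/(2B)$. Integrate (16) over the level sets of $f^2$, using
$$\int_0^\infty\mathcal E(1_{\{f^2>s\}})\,ds=\tfrac12\sum_j\mathbb E|f(z)^2-f(z^{(j)})^2|\le\{2D_z\mathcal E(f)\}^{1/2}\|f\|_\pi.$$
Solving the resulting quadratic inequality gives
$$\|f\|_\pi^2\le\mathrm{poly}\cdot\{\mathcal E(f)+e^{-r}\|f\|_\infty^2\}. \tag{17}$$

*Step 4: sweeps from a bounded density.* Suppose the initial law has density $f_0\le e^w$ with respect to $\pi$, and let $f_t$ be the density after $t$ sweeps. A block update acts on densities as an orthogonal projection in $L^2(\pi)$. It also preserves the bound $e^w$.

Let $f^{[0]}=f_t,f^{[1]},\dots$ be the successive densities within one sweep. If coordinate $j$ lies in block $l$, then $f^{[l]}$ does not depend on it. Hence
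$$\|f_t-P_jf_t\|_\pi\le\|f_t-f^{[l]}\|_\pi\le\sum_{l'}\|f^{[l'-1]}-f^{[l']}\|_\pi.$$
There are at most $D_z$ blocks, so Cauchy–Schwarz and Pythagoras give
$$\mathcal E(f_t)\le D_z^2\big(\|f_t\|_\pi^2-\|f_{t+1}\|_\pi^2\big). \tag{18}$$

For (a), apply (17) to $u=(f_t-2B)_+$. Markov's inequality gives $\pi(u>0)\le1/(2B)$. Also $\mathcal E(u)\le\mathcal E(f_t)$ and $f_t^2\le u^2+4Bf_t$. With (18) we obtain, for some $A=\mathrm{poly}\ge1$,
$$\|f_t\|_\pi^2-4B\le A\big(\|f_t\|_\pi^2-\|f_{t+1}\|_\pi^2\big)+Ae^{2w-r}.$$
Therefore
$$\|f_t\|_\pi^2\le4B+Ae^{2w-r}+e^{w-t/A}.$$

For (b), apply (17) to the positive and negative parts of $f_t$ minus its median. The same recursion gives
$$\mathrm{Var}_\pi(f_t)\le Ae^{2w-r}+e^{w-t/A}.$$

Take $r=C\{Q+w+\log(1/\varepsilon)\}$ and $t\ge Ar$. The last two terms then total at most $\varepsilon^2$. In case (b), the total variation distance is at most $\varepsilon/2$. In case (a), $\|f_t\|_\pi^2\le5B$, and Theorem 2.1(i) gives
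$$\Pr\{\mathrm{KL}(\theta_t)>\lambda\}\le\{5B\,\pi(\mathrm{KL}>\lambda)\}^{1/2}\le Q^{-R}\qquad\text{for }\lambda=CR\log^2Q.$$

*Step 5: starting at a point.* A block in $\Xi$ or $\eta$ has a Gaussian conditional law with precision at least $I$. On a ball of radius $\varrho$, its natural parameters are bounded by $\mathrm{poly}(Q+\varrho)$ and are Lipschitz with such a constant, both in the other coordinates and in the $A_{ia}$. A block in $v$ has a density on a compact box whose logarithm has the same property. Consequently:

> **(S)** On a ball of radius $\varrho$, changing the conditioning coordinates and the $A_{ia}$ by at most $\delta\le1$ changes any block conditional by at most $\mathrm{poly}(Q+\varrho)\,\delta$ in total variation.

Let $\nu$ be the prior conditioned on $\|z-z_0\|_\infty\le\delta$. Since $Z_1\le1$, we have $d\nu/d\pi\le e^w$ with $w=\mathrm{poly}(Q+\|z_0\|)\log(e/\delta)$. Every later law of the chain started from $\nu$ obeys the same bound. By (14), this chain stays in a ball of radius $\varrho=\mathrm{poly}\{Q+w+\log(1/\varepsilon)\}$ during its first sweep, except with probability $\varepsilon/4$.

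Couple it maximally, block by block, with the chain started from $z_0$. By (S), the two chains agree after one sweep except with probability $\varepsilon/4+\mathrm{poly}(Q+\varrho)\delta$. Since $\varrho$ is polynomial in $\log(1/\delta)$, this is at most $\varepsilon/2$ for a choice of $\delta$ with
$$\log(1/\delta)\le C\log[\{Q+\|z_0\|+\log(1/\varepsilon)\}/\varepsilon].$$
Then $w\le\mathrm{poly}\{Q+\|z_0\|+\log(1/\varepsilon)\}$, and Step 4 completes the proof. ∎

### Proof of Proposition 3.1

Replacing a uniform prior on $(\vartheta,v)$ by the given density changes the posterior by a bounded factor. This affects only the constants in Theorem 2.1, so we may prove that theorem for the uniform prior. If $\Theta$ is fixed, nothing more is needed for it.

Otherwise, let Assumption 2.1 hold at $\Theta_0$. With $\Theta^+$ the pseudoinverse, put
$$W_a^\circ(\Theta)=(\Theta^+\Theta_0\otimes I)\,W_a^\circ\,(\Theta^+\Theta_0\otimes I)'.$$
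Since $\Theta\Theta^+=I_p$, this gives the same $\Sigma^\circ$ for every $\Theta$ in the box, and its trace is at most $C\operatorname{tr}W^\circ$. The same substitution shows that all covariances $\Sigma(\theta,\Theta)$ lie in one affine space $\Sigma^\circ+\mathcal H$.

Thus a single application of Lemma 2.1 gives (10) and (11) for all $\vartheta$. Inequality (12) holds conditionally on $\vartheta$, and we integrate it over $\vartheta$. Replace the Voronoi cells by their products with sub-boxes of side $1/\mathrm{poly}(Q)$. These are convex, satisfy the final bound in (13), and $\mathcal L$ varies by a bounded amount on each. Parts (i) and (ii) of Theorem 2.1 follow as before.

In the proof of Theorem 3.1, append $\vartheta$ to both $z$ and $\omega$. Like $v$, it lies in a box and enters the log density in a Lipschitz way. Hence (14), (15) and (S) still hold, and the five steps apply unchanged. ∎

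### Proof of Theorem 3.2

For a replicated scalar design, let $n_x$ be the number of replicates at $x$ and $s_x^2$ their mean square. The posterior of $\Xi$ is $e^{-\bar{\mathcal L}}\Pi/\bar Z$, where
$$\bar{\mathcal L}=\tfrac12\sum_xn_x\,\psi\{s_x^2/\Sigma(x)\}\ge0,\qquad\bar Z\le1. \tag{19}$$

Let $\mathcal S=\{\pm e_j\}\cup\{(e_j+e_l)/\sqrt2:j<l\}\subset\mathbb R^k$. Place $n_1$ observations at each point of $\mathcal S$ and $n_0=\lceil\tau n_1\rceil$ at the origin, where $\tau\in(0,1)$ is chosen below. Let $W^\circ=e_Ne_N'$, so that $\Sigma^*(x)\equiv2$. Assumption 2.2 holds with $\mu=1/n_0$. With probability tending to one, all $s_x^2=2+o(1)$, and we work on this event.

The equations $\Sigma(x)=2$ for $x\in\mathcal S$ force $W=\operatorname{diag}\{(1-w)I_k,w\}$. Since $W$ has rank at most $k$, we must have $w\in\{0,1\}$. Let $\mathcal N_0$ and $\mathcal N_1$ be the sets of $\Xi$ whose $W$ is within $1/4$ of these two solutions. They are bounded and at positive distance from each other.

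The vectors $(x',1)'$, $x\in\mathcal S$, span $\mathbb R^N$. By compactness, $\max_{\mathcal S}|\Sigma(x)-2|$ is therefore bounded below outside $\mathcal N_0\cup\mathcal N_1$. Integrating (19) over balls of radius $1/n$ around the two solutions gives $\bar Z\ge e^{-o(n)}$ and
$$\pi(\mathcal N_0)\ge e^{-C\tau n_1-o(n)},\qquad\pi\{(\mathcal N_0\cup\mathcal N_1)^c\}\le e^{-cn_1}, \tag{20}$$
with $c,C$ independent of $\tau$. The bound on $\bar Z$ also gives $\pi(\mathrm{KL}\ge c'n)\to0$ for every $c'>0$.

Next we bound the probability of a direct jump from $\mathcal N_0$ to $\mathcal N_1$ under stationarity. Given $\Xi\in\mathcal N_0$, the $\eta_i$ are independent Gaussian vectors with covariance at least $cI$. Among any $k$ of them, each is at distance at least $c$ from the span of the others with probability at least $1-1/(2k)$, whatever the means. With probability at least $1/2$, the sum of their outer products is therefore at least $cI$.

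Split the replicates into groups of size $k$ and apply Hoeffding's inequality. Except with probability $Ce^{-cn_1}$,
$$\sum_{i:x_i=x}\eta_i\eta_i'\succeq cn_1I\qquad\text{for all }x\in\mathcal S.$$
For such $\eta$, every block of $\Xi$ has conditional precision at least $cn_1I$. Under stationarity its old and new values are conditionally independent draws from this Gaussian law. They differ by $\operatorname{dist}(\mathcal N_0,\mathcal N_1)$ or more with probability at most $Ce^{-cn_1}$.

Combining this with (20), the stationary probability that a given update leaves $\mathcal N_0$ is at most $Ce^{-cn_1}$, with constants independent of $\tau$. A chain started from $\pi(\cdot\mid\mathcal N_0)$ thus leaves $\mathcal N_0$ within $t$ sweeps with probability at most $Ct\,e^{-cn_1}/\pi(\mathcal N_0)$. For small $\tau$ this is at most $te^{-cn_1/2}$.

Under this initial law $\mathbb E\|z\|^2=O(n)$, so Markov's inequality yields a starting point as claimed. Finally, on $\mathcal N_0$ we have $\Sigma(0)\le5/4$, and so $\mathrm{KL}\ge cn_0$. ∎

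### Proof of Theorem 3.3

It is NP-complete to decide whether signs $\sigma_j$ can be assigned so that no triple in a given list is constant (Schaefer, 1978). Given an instance, choose $N$ large but polynomial in its size, so that $N'=N-k+1\ge N^a$ is at least the number of variables. Pad the instance to $N'$ variables.

Use the following design vectors, each replicated $N^6$ times:

- $e_j$ for $j\le N$;
- $(3e_j+4e_l)/5$ for $l>N'$ and $j\ne l$;
- $e_{j_1}+e_{j_2}+e_{j_3}$ for each listed triple.

If $\sigma$ solves the instance, then $W^\circ=\operatorname{diag}(\sigma\sigma',I_{k-1})$ has rank $k$, and $x'W^\circ x=1$ for every design vector $x$. The data are then independent $\mathcal N(0,2)$ variables, which can be simulated without knowing $\sigma$. Assumption 2.2 holds with $\mu=N^{-6}$.

Put $\delta=1/(1000N)$, and let $\Xi^\circ$ be an $N\times k$ factor of $W^\circ$. There are at most $2N^3$ distinct design vectors. By Chebyshev's and Markov's inequalities, with probability at least $0.9$ all $|s_x^2-2|\le\delta/2$ and $\bar{\mathcal L}(\Xi^\circ)\le CN^3$. Integrating (19) over a ball of radius $N^{-20}$ around $\Xi^\circ$ gives $\bar Z\ge e^{-CN^3}$.

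If $|x'Wx-1|>\delta$ for some design vector, then $\bar{\mathcal L}\ge cN^6\delta^2\ge c'N^4$. With posterior probability tending to one, therefore, $|x'Wx-1|\le\delta$ for all design vectors. These estimates are unaffected by rounding the data to polynomially many bits.

For such $W$ we have $|W_{jj}-1|\le\delta$, and $|W_{jl}|\le3\delta$ for $l>N'$, $j\ne l$. The last $k-1$ rows of $\Xi$ thus have Gram matrix at least $I/2$, and every other row has a projection of norm at most $0.01$ onto their span. The orthogonal complement of this span in $\mathbb R^k$ is a line. Each of the first $N'$ rows is therefore within $0.02$ of $\pm\nu$, for one unit vector $\nu$.

A listed triple with equal signs would give $x'Wx>8$, which is impossible. So the signs of $W_{11},\dots,W_{1N'}$ solve the instance. The assumed algorithm finds a solution with probability at least $1/3$ whenever one exists, and a proposed solution can be checked. Hence $\mathrm{NP}=\mathrm{RP}$. ∎

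### Proofs of Corollaries 4.1 and 4.2

*Leverage for regular designs.* Consider functions that are polynomials of degree at most $q$ in each variable on each of $m$ congruent cubes partitioning $[0,1]^d$. Legendre expansion gives $\sup g^2\le S\int g^2$ with $S=m(q+1)^{2d}$. By the matrix Chernoff bound, except with probability $CSe^{-cn/S}$,
$$\sum_{i:\,j,l\in O_i}g(x_i)^2\ge cn\int g^2$$
for all such $g$ and all $j,l$. If the elements of $\mathcal H$ arise from matrix functions with entries of this form, summing over $j,l$ gives
$$\|H\|_{op}^2\le(CS/n)\|H\|^2\qquad(H\in\mathcal H). \tag{21}$$

*Corollary 4.2.* The function $(\Sigma^*-I)^{1/2}$ is $\beta$-Hölder with bounded norm. Let $T_a$ be its Taylor polynomial at $t_a$, and let $W_a^\circ$ be the Gram matrix of the coefficients of $T_a$. With $v^\circ=1$,
$$\Sigma^\circ(x)=I+\sum_ag_a(x)T_a(x)T_a(x)'=\Sigma^*(x)+O(h^\beta).$$
Hence $R\le C(h^{-d}+nh^{2\beta})\le Cn^{d/(2\beta+d)}$ and $Q\le Cn$. Theorem 3.1(a) gives the rate.

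For a regular design, (21) gives $\mu\le Ch^{-d}/n$. Thus $\mu R\log Q\le Cn^{2d/(2\beta+d)-1}\log n$, which tends to zero if $\beta>d/2$. Theorem 3.1(b) then applies. ∎

*Corollary 4.1.* The kernel has the feature map
$$\phi_\alpha(x)=e^{-\kappa\|x\|^2}(2\kappa)^{|\alpha|/2}x^\alpha/\sqrt{\alpha!},$$
which extends to an entire $\ell^2$-valued function. Let $\tilde\phi$ be its Taylor polynomial of total degree $q=\lceil C_2\log n\rceil$. Cauchy's estimate for $\lambda\mapsto\phi(\lambda x)$ on $|\lambda|=2$ gives
$$\sup_{x\in[0,1]^d}\|\phi(x)-\tilde\phi(x)\|\le C2^{-q}.$$
Only the components with $|\alpha|\le q$ of $\tilde\phi$ are nonzero.

The surrogate model with features $\tilde\phi$ has $N=L\binom{q+d}d\le k-1$. Use the coefficients of $\xi^*$ with $|\alpha|\le q$ to define $W^\circ$. For large $C_2$ this gives $b=o(1)$, $R\le Ck\log^dn$ and $Q\le Cn$. For a regular design, (21) gives $\mu\le C(\log n)^{2d}/n$, so Assumption 2.2 holds.

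A prior draw has norm at most $\mathrm{poly}(n)$ with probability $1-O(1/n)$. Theorem 3.1 and Proposition 3.1, with $\varepsilon=1/n$, therefore prove both claims for the surrogate. The exponent of $T$ does not depend on $C_2$.

It remains to compare the two samplers. At the design points, represent the components with $|\alpha|>q$ exactly by $n$ further standard normal coefficients for each dictionary function. Include these coefficients in the surrogate as well, with zero features, so that they do not affect its other coordinates. The two models now share a state space and a prior, and their matrices $A_{i1}$ differ by at most $C2^{-q}$.

By the coupling in Step 5 and by (14), the surrogate chain stays in a ball of radius $\mathrm{poly}(n)$ throughout $T$ sweeps, with probability $1-O(1/n)$. By (S), the two chains can be coupled to agree for $T$ sweeps, except with additional probability $\mathrm{poly}(n)2^{-q}$. On this ball, the two versions of $\Phi$ and of KL also differ by at most $\mathrm{poly}(n)2^{-q}$. Since (14) holds for both models, their posteriors are within $\mathrm{poly}(n)2^{-q}+O(1/n)$ in total variation. None of these exponents depends on $C_2$, so a large $C_2$ makes every error $O(1/n)$. ∎
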